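# Directed embeddings by staggered sawteeth

Claude

*Autonomous unpublished manuscript*

**Abstract** We give a short proof of Gromov's theorem on directed embeddings and of the Normal Deformation Theorem of Rourke and Sanderson, including its relative and parametrised forms. The geometry lies in one formula, a sum of sawtooth functions whose drops occupy disjoint small boxes.

**AMS Classification** 57R40, 57R42

**Keywords** Directed embedding, compression, normal deformation, sawtooth lemma

## 1 Introduction

This note concerns the two theorems proved by Rourke and Sanderson in [9]: Gromov's theorem on directed embeddings [3; 2.4.5 (C′)] and the Normal Deformation Theorem. We obtain both from the "steering lemma" below, whose proof needs only partitions of unity and tubular neighbourhoods. Gromov's theorem also uses the standard fact that an open manifold has a spine.

All maps and homotopies are smooth, $I=[0,1]$, and $\varepsilon$ denotes a positive continuous function. The ambient manifold $W$ is Riemannian and has no boundary. A submanifold $M\subset W$ need not be compact or closed in $W$. If $M$ has boundary, we extend the data over a thin external collar and restrict to $M$ at the end.

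For $n$-planes $\sigma,\tau$ at a point of $W$, let $\angle(\sigma,\tau)$ be their largest principal angle. This is a metric. The angle is acute exactly when $\tau$ is the graph of a linear map $\sigma\to\sigma^\perp$. Planes at nearby points are compared by parallel transport along the short geodesic. For an embedding $f$, we write $Tf(x)$ for the tangent plane of the image at $f(x)$.

**Steering lemma** *Let $X$ be a closed nowhere dense subset of $M^n\subset W$, and let $\tau_s$, $s\in I$, be a homotopy of $n$-plane fields along $M$ with $\tau_0=TM$. For every $\varepsilon$ there is an isotopy $f_s\colon M\to W$, starting at the inclusion and moving points less than $\varepsilon$, such that $\angle(Tf_s,\tau_s)<\varepsilon$ on $X$ for all $s$.*

**Addenda**

(1) The lemma has a version for families, and this is the one we shall prove. Let $P$ be a manifold of parameters, possibly with boundary, let $\pi\colon E\to P$ be a submersion with $n$-dimensional fibres, and let $Y\subset E$ be closed. The case to keep in mind is $E=M\times P$, $Y=X\times P$.

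A *chart* is an open subset of $E$ identified over $P$ with $\mathbb R^n\times V$, in such a way that $Y$ becomes $X\times V$ for some nowhere dense $X\subset\mathbb R^n$. We assume that $E$ is covered by charts. A *family* is a map $f\colon E\to W$ for which $(f,\pi)\colon E\to W\times P$ is an embedding, and $Tf$ is taken fibrewise.

*Let $f$ be a family and let $\tau_r$, $r\in I$, be a homotopy of $n$-plane fields along $f$ with $\tau_0=Tf$, stationary on a closed set $B\subset E$. For every $\varepsilon$ there is a family $f'$, within $\varepsilon$ of $f$ and equal to $f$ near $B$, such that $\angle(Tf',\tau_1)<\varepsilon$ on $Y$.*

(2) The steering lemma is the case $P=I$, $B=M\times0$, where $f$ is the inclusion at every level and the homotopy at $(x,s)$ is $r\mapsto\tau_{rs}(x)$. Taking $P=K\times I$ and $B=(M\times K\times0)\cup(C\times I)$ gives the lemma with parameters in any manifold $K$, relative to any closed set $C\subset M\times K$ on which the homotopy is stationary.

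## 2 The proof of the steering lemma

A hillside can be made level by terracing it, but then every path to the top must cross the retaining walls. Suppose instead that we take several terracings, with their walls at different heights, and blend them so that each is used only on a small patch. If the terraces are narrow, the ground is still almost level. The walls are now short and disjoint, so any path can be diverted round their ends.

The sawtooth lemma makes this precise in all dimensions. The tilting lemma transfers it to embeddings, and the steering lemma follows by repetition.

**Sawtooth lemma** *Let $X\subset\mathbb R^n$ be compact and nowhere dense, and let $\delta>0$. There are a map $u\colon\mathbb R^n\to\mathbb R^n$ and a diffeotopy $h_r$ of $\mathbb R^n$, supported within $\delta$ of $X$ and moving points less than $\delta$, such that*
$$|u|<\delta\ \text{ everywhere},\qquad \|du-\mathrm{Id}\|<\delta\ \text{ on }h_1(X).$$

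**Proof** We first construct the component $u_1$. Let $Z$ be the closed $\delta$-neighbourhood of $X$. Choose closed coordinate cubes $Q_1,\dots,Q_m$ of diameter less than $\delta$, and functions $\rho_i$ supported in $Q_i$ with $\sum\rho_i=1$ on $Z$. Choose **disjoint** closed intervals $J_1,\dots,J_m$ in $(0,1)$. Let $\phi_i$ be a smooth sawtooth which drops in $J_i$, that is, a function of period 1 with $\phi_i'=1$ outside $J_i+\mathbb Z$. Put
$$u_1(x)=\frac1N\sum_i\rho_i(x)\,\phi_i(Nx_1).$$
Then
$$du_1=\sum_i\rho_i\,\phi_i'(Nx_1)\,dx_1+\frac1N\sum_i\phi_i(Nx_1)\,d\rho_i .$$
Fix $N$ so large that $u_1$ and the last term are everywhere smaller than $\delta$.

The *walls* are the non-empty sets $Q_i\cap\{Nx_1\in J_i+k\}$, $k\in\mathbb Z$. At a point of $Z$ on no wall, $\phi_i'(Nx_1)=1$ whenever $\rho_i\ne0$. Hence $|du_1-dx_1|<\delta$ there.

There are finitely many walls, and they are disjoint because their projections to the $x_1$-axis are disjoint. Enlarge them to disjoint open rectangular boxes of diameter less than $\delta$. Since $X$ is nowhere dense, each box contains a ball which misses $X$. In each box that meets $X$, expand this ball until it contains the wall, by a diffeotopy compactly supported in the box. Together these diffeotopies form $h_r$. The set $h_1(X)$ lies in $Z$ and misses every wall, so $|du_1-dx_1|<\delta$ on it.

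This inequality persists on a neighbourhood of $h_1(X)$, which is again compact and nowhere dense. Apply the same construction to $h_1(X)$ and the coordinate $x_2$, with $\delta$ so small that the set stays in that neighbourhood. Continue through the $n$ coordinates, using values of $\delta$ whose sum is less than the given one, and compose the diffeotopies. ∎

**Tilting lemma** *Let $f\colon E\to W$ be a family. Let $\sigma$ be an $n$-plane field along $f$ which makes an acute angle with $Tf$ everywhere and equals $Tf$ outside a compact subset of a chart $O$. Then there are families $f_\delta$, all equal to $f$ outside one compact set $S\subset O$, such that as $\delta\to0$ we have $f_\delta\to f$ uniformly and $Tf_\delta\to\sigma$ uniformly on $Y$.*

**Proof** Write $O=\mathbb R^n\times V$ and $Y\cap O=X\times V$. Over $O$, the field $\sigma$ is spanned by vectors $\partial f/\partial x_i+a_i$, where the $a_i$ are sections of $(Tf)^\perp$. Their supports lie in some $D\times L$, with $D$ a closed ball and $L\subset V$ compact. Let $D'$ be the closed 1-neighbourhood of $D$. Apply the sawtooth lemma to $X\cap D'$, with $\delta<1$, and define
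$$g(x,p)=\exp_{f(x,p)}\Big(\sum_iu_i(x)\,a_i(x,p)\Big),\qquad f_\delta(x,p)=g\big(h_{\beta(p)}(x),p\big).$$
Here $\beta\colon V\to I$ has compact support and equals 1 on $L$. Extend both maps by $f$ outside $O$.

For small $\delta$, the map $g$ is a section of a fibrewise tubular neighbourhood of $f$, and so is a family. Therefore $f_\delta$, which is a fibrewise reparametrisation of $g$, is a family too. It equals $f$ outside a compact set $S\subset O$ independent of $\delta$, and it converges uniformly to $f$.

To find its tangent planes, write $g(x,p)=e(x,p,u(x))$, where
$$e(x,p,y)=\exp_{f(x,p)}\sum_i y_i\,a_i(x,p).$$
The map $e$ does not depend on $\delta$, and at $y=0$ we have $\partial e/\partial x_i=\partial f/\partial x_i$ and $\partial e/\partial y_i=a_i$. By the chain rule, at points of $D\times L$ where $\|du-\mathrm{Id}\|<\delta$,
$$\partial g/\partial x_i=\partial f/\partial x_i+a_i+O(\delta).\tag{1}$$

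Now let $(x,p)\in Y\cap S$ and put $x'=h_{\beta(p)}(x)$, so that $Tf_\delta(x,p)=Tg(x',p)$. If $(x',p)\in D\times L$, then $x'\in h_1(X\cap D')$ and (1) holds at $(x',p)$. If not, then $Tg=Tf=\sigma$ at $(x',p)$. In both cases $Tf_\delta(x,p)$ is within $O(\delta)$ of $\sigma(x',p)$, and hence of $\sigma(x,p)$. Outside $S$ we have $Tf_\delta=\sigma$. ∎

**Proof of the steering lemma** We prove the version in Addendum (1). Assume that $\varepsilon$ is less than $\pi/4$ and less than the injectivity radius along $f$. Assume also that $\varepsilon$ is so small that any $f'$ within $\varepsilon$ of $f$ is a family, provided $(f',\pi)$ is an injective immersion. This can be arranged because $(f,\pi)$ is a proper map into some open subset of $W\times P$, and maps close enough to a proper map are proper.

First we cut the homotopy into small steps. Let $\Omega\supset B$ be the open set on which $\angle(\tau_r,\tau_1)<\varepsilon$ for all $r$. Choose a locally finite sequence of charts $O_j$ which miss $B$, and functions $\rho_j\ge0$ compactly supported in $O_j$, whose sum $\rho$ is at most 1 and equals 1 outside $\Omega$. Put
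$$\tau^j(z)=\tau_{\rho_1(z)+\dots+\rho_j(z)}(z),\qquad\tau^0=Tf.$$
After splitting each $\rho_j$ into finitely many equal parts and renumbering, we have $\angle(\tau^{j-1},\tau^j)<\pi/4$ everywhere.

Starting from $f^0=f$, we construct families $f^j$, equal to $f^{j-1}$ outside a compact subset of $O_j$, such that
$$d(f^j,f)<\varepsilon\ \text{ on }E,\qquad\angle(Tf^j,\tau^j)<\varepsilon\ \text{ on }Y.\tag{2}$$

Given $f^{j-1}$, transport $\tau^j$ to a field along it. On $Y$ we have $\angle(Tf^{j-1},\tau^j)<\varepsilon+\pi/4<\pi/2$. So, on a neighbourhood of $Y$, the field $\tau^j$ is the graph of a homomorphism $A\colon Tf^{j-1}\to(Tf^{j-1})^\perp$. Choose $\chi\colon E\to I$, compactly supported in the intersection of this neighbourhood with $O_j$, and equal to 1 on $Y\cap\operatorname{supp}\rho_j$. Let $\sigma$ be the graph of $\chi A$.

We claim that $\angle(\sigma,\tau^j)<\varepsilon$ on $Y$. Where $\chi=1$ the angle is zero. At other points of $Y$ we have $\tau^j=\tau^{j-1}$. The principal angles between $\sigma$ and $\tau^j$ are $\arctan a-\arctan\chi a$, where $a$ runs over the singular values of $A$, so at these points
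$$\angle(\sigma,\tau^j)\le\angle(Tf^{j-1},\tau^{j-1})<\varepsilon .$$
Apply the tilting lemma to $f^{j-1}$ and $\sigma$. Since $S$ is compact, (2) holds for $f^j=(f^{j-1})_\delta$ when $\delta$ is small.

Near each point the sequence $f^j$ is eventually constant. Its limit $f'$ is within $\varepsilon$ of $f$ and equals $f$ near $B$. The map $(f',\pi)$ is an injective immersion, since near any two points $f'$ agrees with some $f^j$. So $f'$ is a family. On $Y$ we have $\angle(Tf',\tau_\rho)<\varepsilon$, and hence $\angle(Tf',\tau_1)<2\varepsilon$ by the choice of $\Omega$. As $\varepsilon$ was arbitrary, this proves the lemma. ∎

**Remark** A term $N^{-1}\rho(x)\phi(Nx_1)$ is the usual corrugation of convex integration [3]. For a curve in a surface, the idea of solving the problem away from small slits and then moving the curve off them belongs to Eliashberg and Mishachev's proof of holonomic approximation [2]; see the account in [7; 2.4.3]. Disjoint small cells also carry the singularities in wrinkling [1], and alternating barriers recall the labyrinth of Jorge and Xavier [5]. What we have not seen elsewhere is the use of a different phase for each member of a partition of unity. This makes the walls disjoint in every dimension at once, without reference to the structure of $X$.

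## 3 The Normal Deformation Theorem and Gromov's theorem

Let $\xi$ be a subbundle of $TW$. The *inclination* of a plane to $\xi$ is the largest angle between a vector in the plane and $\xi^\perp$. As in [9], we call $\xi$ *normal* to $M$ if it meets $TM$ only in zero, that is, if the inclination of $TM$ is less than $\pi/2$. Small inclination means that $M$ is almost perpendicular to $\xi$.

**Normal Deformation Theorem** [8; 4.7], [9] *Let $M^n\subset W^w$, and let $\xi_s$, $s\in I$, be a homotopy of rank $t$ subbundles of $TW$ over a neighbourhood $U$ of $M$. Assume that $\xi_0$ is normal to $M$ and that $t+n<w$. For every $\varepsilon$ there is an isotopy $M_s$ of $M$ in $U$, moving points less than $\varepsilon$, such that $\xi_s$ is normal to $M_s$ for all $s$, and $M_1$ has inclination less than $\varepsilon$ to $\xi_1$.*

**Proof** The bundle $\mu=(TM\oplus\xi_0)^\perp$ over $M$ has positive rank. Exponentiate a small neighbourhood of its zero section to obtain a submanifold $M^+\subset U$, of dimension $w-t$ and transverse to $\xi_0$. Then $M$ is closed and nowhere dense in $M^+$.

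The bundle $TM^+$ is the graph of a homomorphism $A\colon\xi_0^\perp\to\xi_0$. Let $A_s$ be the composite
$$\xi_s^\perp\longrightarrow\xi_0^\perp\xrightarrow{\ A\ }\xi_0\longrightarrow\xi_s,$$
whose outer maps are orthogonal projections, and let $\tau_s$ be the graph of $(1-s)A_s$. Then $\tau_0=TM^+$, $\tau_1=\xi_1^\perp$, and each $\tau_s$ is complementary to $\xi_s$.

Apply the steering lemma to $M^+$ with $X=M$. If the approximation is close enough, then along $f_s(M)$ the planes $Tf_s$ are complementary to $\xi_s$, and the planes $Tf_1$ have inclination less than $\varepsilon$ to $\xi_1$. They contain the tangent planes of $M_s=f_s(M)$. ∎

**Addenda**

(1) The theorem is relative and parametrised, and $M_s$ can be kept almost perpendicular to $\xi_s$ after an arbitrarily short initial move. In detail, let the embedding and the homotopy $\xi_{k,s}$ depend on a point $k$ of a manifold $K$. Let $C\subset M\times K$ be a closed set on which $\xi_{k,s}$ is normal to $M$ for all $s$. Let $\Gamma$ be any neighbourhood of
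$$B=(M\times K\times0)\cup(C\times I).$$

*There is a family of $\varepsilon$-small isotopies, fixed on $C$, which keeps $\xi_{k,s}$ normal and has inclination less than $\varepsilon$ to $\xi_{k,s}$ outside $\Gamma$. At $(x,k,s)\in\Gamma$, the inclination exceeds by less than $\varepsilon$ the largest inclination of the original tangent plane to the bundles $\xi_{k,r}$, $r\le s$.*

To prove this, put $P=K\times I$. Choose $\lambda\colon M\times P\to I$, equal to 1 on $B$, and supported in the part of $\Gamma$ where $\xi_{k,r}$ is normal to $M$ for all $r\le s$. At $(x,k,s)$ put
$$\zeta_r=\xi_{k,\,s(\lambda+r(1-\lambda))}.$$
Then $\zeta_0$ is normal to $M$, $\zeta_1=\xi_{k,s}$, and $\zeta_r$ is stationary on $B$.

Repeat the proof above with $\zeta$ in place of $\xi$. Take $E$ to be a small neighbourhood of the zero section $Y$ of the bundle $\mu$ over $M\times P$, take $f=\exp$, and pull $\lambda$ back to $E$. Let $\tau_r$ be the graph of $(1-r+r\lambda)A_r$. This homotopy is stationary on $B\subset Y$, and $\tau_1$ has inclination at most $\arctan(\lambda\|A\|)$ to $\zeta_1$. On $Y$, the number $\arctan\|A\|$ is the inclination of $TM$ to $\zeta_0$, because $\mu$ is perpendicular to both. The steering lemma for families now gives all the assertions.

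(2) There is a version with $t+n=w$. A *spine* of $M$ is a closed subpolyhedron $X$ of positive codimension such that $M$ can be isotoped within itself into any neighbourhood of $X$. Every manifold with no closed component has a spine [2; 2.1.1].

*If $t+n=w$ and $X$ is a spine of $M$, then $M$ can be given inclination less than $\varepsilon$ to $\xi_1$ by first shrinking it into a neighbourhood of $X$ and then applying an $\varepsilon$-small isotopy.*

Here $M^+=M$, and we apply the steering lemma to the spine, with the same $\tau_s$. The conclusions hold on $X$, and hence on a neighbourhood $G$ of $X$. Shrink $M$ into $G$ and then apply $f_s$. Likewise the proof of (1), with $E=M\times P$ and $Y=X\times P$, gives its conclusions near $X\times P$.

**Gromov's Theorem** [3; 2.4.5 (C′)] *Let $M^n\subset W$, where each component of $M$ is open or has boundary. Let $\tau_s$ be a homotopy of $n$-plane fields along $M$ from $TM$ to $\eta$. For every neighbourhood $\mathcal U$ of $\eta$ in the Grassmann bundle $G_n(W)$, there is an isotopy of $M$ to a position where its tangent planes lie in $\mathcal U$.*

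**Proof** We may take $\mathcal U$ to be open. Apply the steering lemma to a spine $X$, with $\varepsilon$ so small that $Tf_1$ lies in $\mathcal U$ on $X$. The same is then true on a neighbourhood $G$ of $X$. Shrink $M$ into $G$ and then apply $f_s$. ∎

**Final remarks** Gromov [3] and Spring [10] prove these results by convex integration. Rourke and Sanderson use flows of vector fields in [8]. In [9] they use an induction over handles, superposing ripples in each handle and controlling the distortion this causes. The short deduction by Eliashberg and Mishachev [2; 2.2] rests on their holonomic approximation theorem. That theorem is proved by an induction over skeleta and, within each cube, a second induction on families of fibrewise holonomic sections. Massot and Theillière [6] replace the second induction by convex integration and keep the first.

The sawtooth lemma replaces both inductions. It requires no subdivision of $X$, no general position and no matching along faces. It also needs no parametrised or relative version, since in the tilting lemma one map $u$ serves for all parameter values.

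The surrounding argument follows earlier work. Steps of angle less than $\pi/4$ are used in [9] and [2], and graphs in a tubular neighbourhood are used in [2]. The thickening $M^+$ is Hirsch's device [4].
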